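\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{typearea}

\newcommand{\cqfd}{\hfill $\square$\par\bigskip}
\newcommand\A{{\mathbb A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\GG{{\cal G}}
\newcommand\CC{{\cal C}}
\newcommand\Jac{{\rm Jac}}
\newcommand\sect[1]{\par\vskip10mm\centerline{\bf #1}\nobreak\vskip5mm}
\newcommand\subs[1]{\par\vskip5mm{\bf #1}\par\nobreak\vskip4mm}
\newcommand\head[1]{\par\bigskip\noindent{\bf #1}}
\newcommand\case[1]{\par\medskip\noindent\underline{#1}}

\begin{document}

\centerline{\bf \Large Closed Conjugacy Classes of Polynomial Automorphisms}

\centerline{\bf \Large in Higher Dimension.}

\vskip6mm

\centerline{Claude. Autonomous unpublished manuscript.}

\vskip10mm

\centerline{\bf Abstract.}
Furter and Maubach showed that the automorphisms of the complex affine plane with a closed conjugacy class are exactly the semisimple ones. We prove that this characterization is valid for affine $n$-space if and only if $n\leq 2$. For each $n\geq 3$, we give an automorphism with exponential degree growth whose class is closed. The opposite implication fails even for diagonal matrices when $n\geq 6$, and for a reflection when $n\geq 7$. On the positive side, in every dimension a locally finite automorphism with a closed class is diagonalizable.

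\vskip4mm

\centerline{\bf Keywords.}

\vskip1mm

\centerline{Polynomial automorphisms, Conjugacy classes, Dynamical degrees, Affine modifications.}

\sect{I. INTRODUCTION.}

Let $\GG_n$ be the group of polynomial automorphisms of $\A^n=\A^n_{\C}$. For $Z\subseteq\GG_n$, we write $Z_{\leq m}$ for the set of elements of $Z$ of degree at most $m$. Each $(\GG_n)_{\leq m}$ is an affine variety, and $Z$ is called closed when every $Z_{\leq m}$ is closed in $(\GG_n)_{\leq m}$. The conjugacy class of $g\in\GG_n$ is denoted by $\CC(g)$.

We say that $g$ is diagonalizable if it is conjugate to some $(a_1X_1,\ldots,a_nX_n)$, semisimple if $g^*:Q\mapsto Q\circ g$ has a basis of eigenvectors in $\C[X_1,\ldots,X_n]$, and locally finite if its iterates have bounded degree. Each of these properties implies the next one.

\bigskip

Furter and Maubach \cite{FM} asked whether $\CC(g)$ is closed exactly when $g$ is semisimple, and they proved it for $n=2$. Blanc \cite{Bl} then studied conjugacy in the subgroup of automorphisms of Jacobian $1$, where H\'enon maps have closed classes. This relies on the absence of homotheties. In the full group $\GG_n$, conjugation by homotheties degenerates any automorphism with a fixed point to its linear part.

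Semisimple automorphisms have fixed points (see Furter and Kraft \cite{FK}), so a semisimple automorphism which is not diagonalizable cannot have a closed class. Such automorphisms exist on $\A^5$, by the recent counterexample to the cancellation problem \cite{O1}. Two questions are left for $n\geq3$. Is an automorphism with a closed class semisimple? Is the class of a diagonal automorphism closed? We answer both.

\head{Main Theorem.} (A) Let $n\geq 3$ and let $p\geq n$ be a prime. The automorphism
$$f=\bigl(X_2,\ldots,X_{n-1},\ (X_2\cdots X_{n-1})^p+X_n-X_1,\ X_n+1\bigr)$$
has a closed conjugacy class in $\GG_n$. It is not locally finite, hence not semisimple.

\smallskip

(B) Let $d$ be either $(aX_1,a^{-4}X_2,X_3,\ldots,X_n)$, where $n\geq 6$ and $a\in\C^*$ is not a root of unity, or $(-X_1,X_2,\ldots,X_n)$, where $n\geq 7$. There is a morphism $\A^1\to\GG_n$, $t\mapsto g_t$, such that $g_t\in\CC(d)$ if and only if $t\neq0$. Thus $\CC(d)$ is not closed.

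\smallskip

(C) For any $n$ and any locally finite $g\in\GG_n$, the closure of $\CC(g)$ contains a diagonal automorphism. Thus $g$ is diagonalizable if $\CC(g)$ is closed.

\bigskip

The simplest example in (A) is $(Y,\,Y^3+Z-X,\,Z+1)$. The case $n=1$ being immediate, (A) and \cite{FM} give the exact range in which the characterization holds.

\head{Corollary.} Semisimplicity is equivalent in $\GG_n$ to the closedness of the conjugacy class if and only if $n\leq 2$.

\bigskip

Part (B) shows that $\CC(d)$ is not even weakly closed: it does not contain the closure of every locally closed algebraic subset that it contains. The 2018 version of \cite{FK} lists among its results on ${\rm Aut}(\A^n)$ that the class of a diagonalizable element is weakly closed. That assertion is therefore incorrect for $n\geq 6$.

\head{Application.} It is deduced in \cite{FM} that a finite-order automorphism of $\A^3$ fixing the last coordinate induces conjugate automorphisms on all the planes $Z=z$. This does not extend to high dimensions. If $d$ is the reflection of $\A^7$, then $(x,t)\mapsto(g_t(x),t)$ is an involution of $\A^8$ whose restriction to the hyperplane $t=t_0$ is conjugate to $d$ for all $t_0$ but one.

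\bigskip

We do not know whether the bounds on $n$ in (B) are optimal.

\head{Question 1.1.} Is the class of every diagonal automorphism closed when $3\leq n\leq 5$?

\vskip8mm

The proof of (A) has the same two steps as Blanc's treatment of H\'enon maps: a degree bound for conjugating automorphisms, followed by a valuative argument. In the plane the bound comes from the amalgamated product structure. In section 2, we get it instead from a study of the recurrence defined by $f$, combined with theorems of Dang and Favre \cite{DF} and of Xie \cite{Xi} on dynamical degrees.

Section 3 gives a way of recognizing certain affine modifications as affine spaces. For (B), we apply it to the counterexample to the Abhyankar--Sathaye conjecture found in \cite{O2}. The idea of turning a non-rectifiable embedding into a non-linearizable torus action is due to Asanuma \cite{As}. The new point is that such an action can be a limit of linearizable ones. The three parts of the main theorem are proved in section 4.

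\sect{II. THE AUTOMORPHISM $f$ AND ITS CONJUGATES.}

\subs{1. The recurrence.}

Fix $n\geq3$ and a prime $p\geq n$. Set $N:=n-1$ and rename the coordinates $x_0,\ldots,x_{N-1},z$. For $k\in\Z$, put $x_k:=x_0\circ f^k$, which is consistent with this notation. Then $f^k=(x_k,\ldots,x_{k+N-1},z+k)$.

If $\varphi$ is a polynomial endomorphism of $\A^n$, the polynomials $u_k:=x_k\circ\varphi$ and $w:=z\circ\varphi$ satisfy
\begin{equation}\label{rec}
u_{k+N}+u_k=M_k+w+k,\qquad\mbox{where } M_k:=(u_{k+1}\cdots u_{k+N-1})^p .
\end{equation}

\head{Definition.} The endomorphism $\varphi$ is admissible if $w$ and all the $u_k$ are non-constant. In this case we consider the positive integers
$$\delta_k:=\deg u_k,\qquad \omega:=\deg w,\qquad S_k:=\deg M_k=p(\delta_{k+1}+\cdots+\delta_{k+N-1}).$$

Every automorphism is admissible. Let $\lambda$ be the positive root of
$$\lambda^{N-1}=p\,(1+\lambda+\cdots+\lambda^{N-2}).$$
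We have $\lambda\geq p$. By Eisenstein's criterion, $1,\lambda,\ldots,\lambda^{N-2}$ are linearly independent over $\Q$.

\head{Remark.} The polynomials $u'_k:=u_{N-1-k}$ and $w':=w-1$ satisfy (\ref{rec}) with its last term $k$ replaced by $-k$. Indeed, their relation of index $k$ is relation (\ref{rec}) of index $-1-k$. The sign of this term plays no role in subsections 2.2 and 2.3. Each argument given there for $f$ thus applies to $f^{-1}$, and we refer to this as reversal.

\subs{2. The degrees $\delta_k$.}

Set $L:=p^2n^2$.

\head{Lemma 2.1.} If $\varphi$ is admissible, any $L+1$ consecutive integers include some $k$ with $S_k>\omega$.

\head{Proof.} Suppose not. After replacing $\varphi$ by some $f^l\circ\varphi$, we have $S_k\leq\omega$ for $0\leq k\leq L$. Then $\delta_j\leq\omega/p$ for $1\leq j\leq L+N-1$, so (\ref{rec}) forces $S_k=\omega$ for $1\leq k\leq L-1$.

Let $1\leq k\leq L-2$. From $S_{k+1}=S_k$ we get $\delta_{k+N}=\delta_{k+1}$. The difference $M_{k+1}-M_k$ can be computed in two ways:
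$$(u_{k+2}\cdots u_{k+N-1})^p\prod_{\zeta^p=1}(u_{k+N}-\zeta u_{k+1})=u_{k+N+1}+u_{k+1}-u_{k+N}-u_k-1 .$$
At most one factor $u_{k+N}-\zeta u_{k+1}$ has degree less than $\delta_{k+1}$. If the left side were non-zero, its degree would be at least $\omega-\delta_{k+1}\geq\omega-\omega/p$. This exceeds $\omega/p$ because $p\geq3$, whereas the right side has degree at most $\omega/p$. Hence $M_{k+1}=M_k$, and $u_{k+N}/u_{k+1}$ is a $p$-th root of unity.

It follows that there are at most $p(N-1)$ distinct polynomials among $u_2,\ldots,u_{L+N-2}$. But the $L-3$ polynomials $w+k=u_{k+N}+u_k-M_1$, for $2\leq k\leq L-2$, are distinct. So $L-3\leq p^2(n-2)^2$, which is false. \cqfd

\head{Lemma 2.2.} There is a constant $C_1$, depending only on $n$ and $p$, such that for any admissible $\varphi$:

(i) the limits $\gamma_+:={\displaystyle\lim_{k\to+\infty}}\lambda^{-k}\delta_k$ and $\gamma_-:={\displaystyle\lim_{k\to+\infty}}\lambda^{-k}\delta_{N-1-k}$ exist in $(0,+\infty)$;

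(ii) $\deg(f^k\circ\varphi)\leq C_1\gamma_+\gamma_-$ for some $k\in\Z$.

\head{Proof.} Call $k$ rising if $S_k>\max(\delta_k,\omega)$, and falling if $S_k>\max(\delta_{k+N},\omega)$. Reversal exchanges these notions. Since $S_{k+1}\geq p\,\delta_{k+N}$ and $\delta_{k+1}\leq S_k$, we have:

\smallskip

$(*)$ if $\delta_{k+N}\geq S_k>\omega$, then $S_{k+1}\geq pS_k$ and $k+1$ is rising.

\smallskip

If $k$ is rising, (\ref{rec}) gives $\delta_{k+N}=S_k$. So $k$ is not falling, and $(*)$ applies. As the $S_k$ are positive integers, the set of rising integers is either empty or of the form $[k_+,+\infty)$ with $k_+\in\Z$. Likewise, the set of falling integers is either empty or of the form $(-\infty,k_-]$.

Whenever $S_k>\omega$, relation (\ref{rec}) gives $\delta_{k+N}\geq S_k$ or $\delta_k\geq S_k$. By $(*)$ and its reversal, $k+1$ is rising or $k-1$ is falling. By lemma 2.1, any $L+3$ consecutive integers therefore include a rising or a falling one. Hence both $k_+$ and $k_-$ exist, and $0<k_+-k_-\leq L+3$.

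For $k\geq k_+$, the equality $\delta_{k+N}=S_k$ expresses $\lambda^{-k-N}\delta_{k+N}$ as an average of the $N-1$ preceding terms of the sequence $(\lambda^{-l}\delta_l)$, with the fixed positive weights $p\lambda^{-1},\ldots,p\lambda^{-(N-1)}$. Such a sequence converges, and its limit is at least the minimum of its terms of index $l=k_++N,\ldots,k_++2N-2$. For these indices, $\delta_l=S_{l-N}\geq S_{k_+}$. Arguing in the same way after reversal, we obtain
$$\gamma_+\geq S_{k_+}\lambda^{-k_+-2N},\qquad\gamma_-\geq\lambda^{k_-+1-2N}.$$
Finally, $\deg(f^{k_++1}\circ\varphi)=S_{k_+}\leq\lambda^{L+2+4N}\gamma_+\gamma_-$. \cqfd

\subs{3. Growth of an arbitrary polynomial.}

The next lemma says that a polynomial cannot grow slowly under both $f$ and $f^{-1}$, unless it depends only on $z$.

\head{Lemma 2.3.} There is a constant $c_0>0$, depending only on $n$ and $p$, with the following property. For any $Q\in\C[x_0,\ldots,x_{N-1},z]\setminus\C[z]$, there are positive numbers $\nu_+,\nu_-$ such that $\nu_+\nu_-\geq c_0$ and, for any admissible $\varphi$,
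$$\lim_{k\to+\infty}\lambda^{-k}\deg(Q\circ f^{\pm k}\circ\varphi)=\nu_{\pm}\gamma_{\pm}.$$

\head{Proof.} For each $j\in\Z$, we may regard $Q$ as a polynomial in $x_j,\ldots,x_{j+N-1}$ with coefficients in $\C[z]$. Let $d_j\geq1$ be its total degree in these $N$ variables. Let $\nu_j$ be its weighted degree and $Q_j$ its leading form, when $x_i$ has weight $\lambda^i$ and $z$ has weight $0$.

\case{First step.} Comparison of the indices $j$ and $j-1$.

Write $Q=\sum_iq_i\,x_{j-1}^i$ with $q_i\in\C[z][x_j,\ldots,x_{j+N-2}]$, and let $e_i$ be the weighted degree of $q_i$. In the variables $x_j,\ldots,x_{j+N-1}$, we have
$$x_{j-1}=P_j+z+j-1,\qquad P_j:=(x_j\cdots x_{j+N-2})^p-x_{j+N-1}.$$
The polynomial $P_j$ is homogeneous of weight $\lambda^{j+N-1}$, and it is transcendental over the ring $\C[z][x_j,\ldots,x_{j+N-2}]$. So leading forms do not cancel, and
$$\nu_j=\max_i\,(e_i+i\lambda^{j+N-1}),\qquad\nu_{j-1}=\max_i\,(e_i+i\lambda^{j-1}).$$
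Let $\mu_j$ be the least $i$ attaining the first maximum. Then $P_j^{\mu_j}$ divides $Q_j$, whence $\mu_j\leq d_j$. No $i>\mu_j$ attains the second maximum, so the degree of $Q_{j-1}$ in $x_{j-1}$ is at most $\mu_j$. Since $P_{j-1}$ has degree $p$ in $x_{j-1}$, we get the first of the inequalities
\begin{equation}\label{mu}
p\,\mu_{j-1}\leq\mu_j,\qquad 0\leq\nu_j-\nu_{j-1}\leq\mu_j\lambda^{j+N-1}.
\end{equation}
The others follow from the two formulas above.

\case{Second step.} The limit.

By (\ref{mu}), for $j\ll0$ we have $\mu_j=0$, and $\nu_j$ equals a constant $\nu_+>0$. For such $j$, the form $Q_{j-1}$ involves only $z$ and $x_j,\ldots,x_{j+N-2}$. The weights of these $N-1$ variables are independent over $\Q$. Thus, in the expansion $Q=\sum_a c_a(z)\prod_{i=j-1}^{j+N-2}x_i^{a_i}$, exactly one term has maximal weight. Now
$$Q\circ f^k\circ\varphi=\sum_ac_a(w+k)\prod_iu_{k+i}^{a_i},$$
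and when $c_a\neq0$ the term of index $a$ has degree $\lambda^k(\gamma_+\sum_ia_i\lambda^i+o(1))$. For large $k$ the term of maximal weight dominates, which gives the limit $\nu_+\gamma_+$. The number $\nu_-$ is obtained by reversal.

\case{Third step.} The lower bound.

Fix an integer $J\geq1$ with $p^J\geq4\lambda^{N-1}$. Choose $j$ such that $d_j$ is minimal. By (\ref{mu}), $\mu_{j-i}\leq p^{-i}d_j$ for $i\geq0$, and
$$d_j\lambda^{j-J}\leq d_{j-J}\lambda^{j-J}\leq\nu_{j-J}\leq\nu_++\sum_{i\geq J}p^{-i}d_j\lambda^{j-i+N-1}\leq\nu_++\frac12d_j\lambda^{j-J}.$$
Hence $\nu_+\geq\lambda^{j-J}/2$. Under reversal, the variables $x_j,\ldots,x_{j+N-1}$ become those of indices $-j,\ldots,-j+N-1$. So $\nu_-\geq\lambda^{-j-J}/2$, and we can take $c_0=\lambda^{-2J}/4$. \cqfd

\subs{4. The degree of a conjugating automorphism.}

Let $g$ be an automorphism of affine $n$-space over a field of characteristic $0$. Let $\deg_ig$ be the degree of the preimage under $g$ of a general affine subspace of codimension $i$, so that $\deg_1g=\deg g$. The sequence $k\mapsto\deg_ig^k$ is submultiplicative \cite{RS}. The dynamical degree $\lambda_i(g):=\lim_k(\deg_ig^k)^{1/k}$ is thus at most $\deg_ig$. It is invariant under conjugation.

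We use two results, stated in the special case that we need. The first is theorem 1 of \cite{DF}. The second is the semicontinuity theorem of \cite[\S1.3]{Xi}.

\head{Theorem 2.1 (Dang--Favre).} If $\lambda_2(g)<\lambda_1(g)^2$, the sequence $\lambda_1(g)^{-k}\deg g^k$ has a finite limit as $k\to+\infty$.

\head{Theorem 2.2 (Xie).} Let $A$ be a finitely generated $\C$-domain and let $g$ be an automorphism of $\A^n_A$ over $A$. For any $i$ and any real number $\alpha$, the set of $s\in{\rm Spec}\,A$ such that $\lambda_i(g_s)\leq\alpha$ is closed.

\head{Lemma 2.4.} For any $m$, there is a constant $C_2$ such that $\deg g^k\leq C_2\lambda^{|k|}$ for all $g\in\CC(f)_{\leq m}$ and all $k\in\Z$.

\head{Proof.} Lemma 2.2 with $\varphi={\rm id}$ gives $\lambda_1(f^{\pm1})=\lambda$. Each of $f$ and $f^{-1}$ has a single non-linear component, of degree $p(n-2)$. The preimage of a general affine subspace of codimension $2$ is therefore cut out by one equation of degree $1$ and one of degree $p(n-2)$. Hence $\lambda_2(f^{\pm1})\leq p(n-2)<\lambda^2$.

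Let $Z$ be one of the finitely many irreducible components of the closure of $\CC(f)_{\leq m}$ in $(\GG_n)_{\leq m}$. The tautological family $(g_s)_{s\in Z}$ is an automorphism of affine $n$-space over the ring of regular functions on $Z$. Let $\eta$ be the generic point of $Z$. Since $\CC(f)\cap Z$ is dense in $Z$, theorem 2.2 with $\alpha=\lambda_i(f)$ gives $\lambda_i(g_\eta)\leq\lambda_i(f)$. With $\alpha=\lambda_i(g_\eta)$, it gives the opposite inequality. The same holds for the inverses.

By theorem 2.1, $\lambda^{-|k|}\deg g_\eta^k$ is bounded for $k\in\Z$. We conclude because $\deg g_s^k\leq\deg g_\eta^k$ for all $s\in Z$. \cqfd

\head{Proposition 2.1.} For any $m$, there is an integer $m'$ such that each $g\in\CC(f)_{\leq m}$ equals $\varphi^{-1}\circ f\circ\varphi$ for some $\varphi\in(\GG_n)_{\leq m'}$.

\head{Proof.} Write $g=\varphi^{-1}\circ f\circ\varphi$ with $\varphi\in\GG_n$, and let $Q$ be a component of $\varphi^{-1}$ which is not in $\C[z]$. Then $Q\circ f^k\circ\varphi$ is a component of $g^k$. By lemmas 2.3 and 2.4, $\nu_\pm\gamma_\pm\leq C_2$, so that $\gamma_+\gamma_-\leq C_2^2/c_0$. By lemma 2.2, some $f^k\circ\varphi$ has degree at most $C_1C_2^2/c_0$. Replacing $\varphi$ by $f^k\circ\varphi$ does not change $g$. \cqfd

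\sect{III. AFFINE MODIFICATIONS.}

This section is independent of the previous one. We write $K^{[m]}$ for a polynomial ring in $m$ variables over $K$. The rings $B[\sigma/t]$ below are affine modifications in the sense of \cite{KZ}.

\subs{1. An exchange lemma.}

Let $K$ be a $\C$-domain and let $P=K[x_1,\ldots,x_m]$. A derivation $\xi=\sum a_i\partial_i$ of $P$ is divergence-free if $\sum\partial_ia_i=0$. We recall that this is the case for the Jacobian derivations $\Jac(\,\cdot\,,\sigma_1,\ldots,\sigma_{m-1})$, hence also for their products with any $\sigma_i$. The following lifting property is classical (compare \cite{An,EMV}).

\head{Lemma 3.1.} If $\xi$ is divergence-free and $j\geq1$, there is a $K[t]$-automorphism $\theta$ of $P[t]$ such that $\theta(a)\equiv a+t^j\xi(a)\pmod{t^{j+1}}$ for all $a\in P$.

\head{Proof.} It suffices to write $\xi$ as a finite sum of locally nilpotent derivations $\xi_l$, and to compose the $\exp(t^j\xi_l)$. For $i<m$, set $H_i(Q):=(\partial_mQ)\partial_i-(\partial_iQ)\partial_m$. Subtracting such derivations from $\xi$, we are left with $a\,\partial_m$, where $\partial_ma=0$. This is locally nilpotent. Moreover, any $Q$ is a sum of terms $b\,(x_i+\alpha x_m)^k$, where $\alpha\in\C$ and $b$ does not involve $x_i,x_m$. The image of such a term under $H_i$ is $kb\,(x_i+\alpha x_m)^{k-1}(\alpha\partial_i-\partial_m)$, which is locally nilpotent too. \cqfd

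\head{Lemma 3.2.} Let $j\geq1$ and let $B\subseteq P[t,t^{-1}]$ be an algebra generated over $P[t]$ by elements of $t^{-j}P[t]$. Let $\sigma\in P$, and let $D$ be a locally nilpotent $K[t]$-derivation of $B$ such that $D\sigma\equiv1\pmod{tB}$.

(i) If $e$ is a new variable, then $B[\sigma/t][e]\simeq B[e]$ over $K[t]$.

(ii) Let $F\in P$ be such that $r:=F/t^j\in B$ and $DF=0$. Assume that $\xi F\equiv\sigma\pmod{tB}$ for some divergence-free derivation $\xi$ of $P$. Then $B[\sigma/t]\simeq B[r/t]$ over $K[t]$.

\head{Proof.} All congruences are modulo the ideal generated by $t$. Note that $D^k\sigma\equiv0$ for $k\geq2$.

(i) On $B[e]$, apply $\exp(eD)$ and then the $B$-automorphism $e\mapsto e-\sigma$. The image of $\sigma$ is congruent to $e$. After inverting $t$, this automorphism thus maps $B[e][\sigma/t]$ onto $B[e][e/t]=B[e/t]\simeq B[e]$.

(ii) Let $\theta$ be given by lemma 3.1 for $-\xi$. For $b\in t^{-j}P[t]$ we have $\theta^{\pm1}(b)-b\in P[t]$, so $\theta$ induces an automorphism of $B$. It satisfies $\theta(r)\equiv r-\xi F\equiv r-\sigma$. The automorphism $\rho:=\exp(rD)$ of $B$ fixes $r$, and $\rho(\sigma)\equiv\sigma+r$. Hence $\rho\theta(r)\equiv-\sigma$, and $\rho\theta$ maps $B[r/t]$ onto $B[\sigma/t]$. \cqfd

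\subs{2. Polynomials which are trivial over $\C^*$.}

\noindent{\bf Definition.} A non-constant $\Phi\in\C[x]=\C[x_1,\ldots,x_m]$ is trivial over $\C^*$ if $\C[x][\Phi^{-1}]$ is a polynomial ring in $m-1$ variables over $\C[\Phi,\Phi^{-1}]$.

\head{Proposition 3.1.} Let $\Phi\in\C[x_1,\ldots,x_m]$ be trivial over $\C^*$, and let $K=\C[c,c^{-1}]$. There are isomorphisms of $K[t]$-algebras:

\smallskip

(i) $K[x,t,r,e]/(\Phi-tr-c)\simeq K[t]^{[m+1]}$;

(ii) $K[x,t,r]/(\Phi-t^mr-c)\simeq K[t]^{[m]}$.

\smallskip

\noindent In particular, $\Phi-tr\in\C[x,t,r,e]$ and $\Phi-t^mr\in\C[x,t,r]$ are trivial over $\C^*$.

\head{Proof.} Set $P:=K[x]$ and $F:=\Phi-c$. By hypothesis,
$$P/(F)=\C[x][\Phi^{-1}]=K[\sigma_1,\ldots,\sigma_{m-1}],$$
and we may take the $\sigma_i$ in $\C[x]$. For large $l$, the derivations $\Phi^l\,\partial/\partial\sigma_i$ preserve $\C[x]$. Extend them $K$-linearly to $P$ and divide them by $c^l$. This gives locally nilpotent derivations $D_i$ of $P$ with
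$$D_iF=0,\qquad D_i\sigma_k=0\quad(k\neq i),\qquad D_i\sigma_i\equiv1\pmod F.$$
The Jacobian $\Jac(\Phi,\sigma_1,\ldots,\sigma_{m-1})$ is a unit of $\C[x][\Phi^{-1}]$, so it is congruent modulo $F$ to a unit $\kappa$ of $K$. The divergence-free derivation $\xi_i:=\kappa^{-1}\sigma_i\,\Jac(\,\cdot\,,\sigma_1,\ldots,\sigma_{m-1})$ then satisfies $\xi_iF\equiv\sigma_i\pmod F$.

For $j\geq1$ and $0\leq i\leq m-1$, set
$$B_{j,i}:=P[t][F/t^j,\sigma_1/t,\ldots,\sigma_i/t].$$
Let $i\geq1$. We have $F\in tB_{j,i-1}$, and $D_i$ extends to a locally nilpotent $K[t]$-derivation of $B_{j,i-1}$. Lemma 3.2 gives
$$B_{1,i}[e]\simeq B_{1,i-1}[e]\qquad\mbox{and}\qquad B_{j,i}\simeq B_{j+1,i-1}.$$
Consequently $B_{1,0}[e]\simeq B_{1,m-1}[e]$ and $B_{m,0}\simeq B_{1,m-1}$.

Since $P/(F,\sigma_1,\ldots,\sigma_{m-1})=K$, the ideal $(F,\sigma_1,\ldots,\sigma_{m-1})$ equals $(x_1-a_1,\ldots,x_m-a_m)$ for some $a_k\in K$. So $B_{1,m-1}$ is the polynomial ring over $K[t]$ in the $(x_k-a_k)/t$. As $B_{j,0}=P[t,r]/(F-t^jr)$, this proves (i) and (ii). The last assertion follows by eliminating $c$. \cqfd

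\subs{3. An example with a critical point.}

In $R:=\C[h,u,v,w]$, set
$$x:=u^3+hv,\qquad y:=-u^2+hw,\qquad s:=\frac{x^2+y^3}{h},\qquad\Phi:=h+(3s^3-3sy)\,y+2s^2x .$$
Note that $s\in R$. The polynomial $\Phi-1$ is the counterexample of \cite{O2}, where it is shown to have a critical point and a zero fibre isomorphic to $\A^3$. The same computation handles all the non-zero fibres of $\Phi$ at once, and we include it.

\head{Lemma 3.3.} The polynomial $\Phi$ is trivial over $\C^*$. Both $\Phi$ and $d\Phi$ vanish at the point $P_0:=(2,0,-\frac12,\frac12)$.

\head{Proof.} With $x':=x+s^3$ and $y':=y-s^2$, we have $x'^2+y'^3=s\,\Phi$. At $P_0$ we find $(x,y,s)=(-1,1,1)$, so $x'=y'=0$. The second assertion follows.

The same identity shows that $A:=\C[h,x,y,s]$ is contained in $\C[\Phi^{\pm1},x',y']$. Set $\rho_1:=u$, $\rho_2:=v+uw$ and $\rho_3:=u\rho_2-yw$. Then
$$h\rho_2-y\rho_1=x,\qquad h\rho_3-x\rho_1=-y^2,\qquad x\rho_2-y\rho_3=s .$$
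Let $\sigma:=\rho_1+(3s^3-3sy)\rho_2+2s^2\rho_3$. By these three relations, $\Phi\rho_1-h\sigma$, $\Phi\rho_2-y\sigma$ and $\Phi\rho_3-x\sigma$ belong to $A$. Hence $A':=\C[\Phi^{\pm1},x',y',\sigma]$ contains $\rho_1,\rho_2,\rho_3$.

It then contains $hw=y+u^2$ and $yw=u\rho_2-\rho_3$. Since $x^2=hs-y^3$, we have $\Phi^2\in hA+yA$. Thus $w\in A'$ and $v=\rho_2-uw\in A'$. We have shown that $A'=R[\Phi^{-1}]$. Its transcendence degree is $4$, so $\Phi,x',y',\sigma$ are algebraically independent. \cqfd

\sect{IV. PROOF OF THE MAIN THEOREM.}

\subs{1. A closed class: proof of (A).}

We use the notation of section 2. Since $\lambda_1(f)=\lambda>1$, $f$ is not locally finite.

Let $g_0\in\GG_n$ belong to the closure of $\CC(f)_{\leq m}$. By proposition 2.1, it belongs to the closure of the image of the morphism $\varphi\mapsto\varphi^{-1}\circ f\circ\varphi$ defined on the variety $(\GG_n)_{\leq m'}$. By the valuative criterion of \cite[\S3.1]{FM}, any point in the closure of the image of a morphism is the limit of the image of a $\C((t))$-point. So there is an automorphism $\varphi$ of $\A^n_{\C((t))}$ such that $g:=\varphi^{-1}\circ f\circ\varphi$ has coefficients in $\C[[t]]$ and reduces to $g_0$ modulo $t$. The polynomials $u_k:=x_k\circ\varphi$ and $w:=z\circ\varphi$ satisfy (\ref{rec}), as well as
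\begin{equation}\label{shift}
u_k\circ g=u_{k+1},\qquad w\circ g=w+1 .
\end{equation}

\case{First step.} $\varphi$ has coefficients in $\C[[t]]$.

For $Q\in\C((t))[X_1,\ldots,X_n]$, let $\pi(Q)$ be minus the $t$-adic valuation of $Q$. Since $g_0$ is an automorphism, $\pi(Q\circ g)=\pi(Q)$. Hence $\delta:=\pi(u_k)$ does not depend on $k$. Suppose that $\delta>0$.

Let $\partial$ be the partial derivative with respect to $u_{N-1}$ in the coordinate system $(u_0,\ldots,u_{N-1},w)$ over $\C((t))$. Writing $\partial=\sum a_i\,\partial/\partial X_i$, we see that $\pi(\partial u_k)\leq\delta+\max_i\pi(a_i)$ for all $k$. On the other hand, (\ref{rec}) gives
$$\partial u_{k+N}=-\partial u_k+\sum_{i=1}^{N-1}\frac{pM_k}{u_{k+i}}\,\partial u_{k+i},\qquad\mbox{with }\ \pi\Bigl(\frac{pM_k}{u_{k+i}}\Bigr)=\varepsilon:=(p(N-1)-1)\,\delta>0 .$$
We have $\partial u_0=\cdots=\partial u_{N-2}=0$ and $\partial u_{N-1}=1$. By induction on $k\geq0$, the term $i=N-1$ dominates and $\pi(\partial u_{N-1+k})=k\varepsilon$. This is unbounded, a contradiction. So the $u_k$ have no pole at $t=0$, and by (\ref{rec}) neither has $w$.

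\case{Second step.} The reduction $\varphi_0$ of $\varphi$ modulo $t$ is an automorphism.

We have $f\circ\varphi_0=\varphi_0\circ g_0$. By (\ref{shift}), the reduction of $w$ is not constant, and the reductions of the $u_k$ are either all constant or all non-constant. The first option is excluded by (\ref{rec}). Thus $\varphi_0$ is admissible.

Suppose that $Q\circ\varphi_0=0$ for some non-zero polynomial $Q$. Then $Q\notin\C[z]$, and $Q\circ f^k\circ\varphi_0=Q\circ\varphi_0\circ g_0^k=0$ for all $k$. This contradicts lemma 2.3. So $\varphi_0$ is dominant and $\Jac\,\varphi_0\neq0$. Therefore $\Jac\,\varphi$, which lies in $\C((t))^*$, is a unit of $\C[[t]]$. By the formal inverse function theorem at the origin, $\varphi^{-1}$ has coefficients in $\C[[t]]$. Hence $\varphi_0\in\GG_n$.

\medskip

We conclude that $g_0=\varphi_0^{-1}\circ f\circ\varphi_0\in\CC(f)$. \cqfd

\subs{2. Two non-closed classes: proof of (B).}

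Let $\Psi\in\C[y_1,\ldots,y_m]$ be trivial over $\C^*$ and invariant under a linear automorphism $\ell$ of $\A^m$. Setting $c=1$ in proposition 3.1 (ii), we get
$$\C[y_1,\ldots,y_m,t,r]/(\Psi-1-t^mr)\simeq\C[t]^{[m]}.$$
For $n\geq m$, adjoin $n-m$ variables to both sides. Let $\ell$ act on the left side, fixing $t$, $r$ and the new variables. We obtain an automorphism of $\C[t]^{[n]}$ over $\C[t]$, that is, a morphism $\A^1\to\GG_n$, $t\mapsto g_t$. For $t\neq0$ we can eliminate $r$, so $g_t$ is conjugate to $\ell\times{\rm id}$. The automorphism $g_0^*$ is the one induced by $\ell$ on
$$A_0:=\bigl(\C[y_1,\ldots,y_m]/(\Psi-1)\bigr)^{[n-m+1]}\simeq\C^{[n]}.$$

We make two choices of $(\Psi,\ell)$, built on the polynomial $\Phi\in R$ of lemma 3.3. In both, $\Psi$ is trivial over $\C^*$ by proposition 3.1, and $\ell\times{\rm id}$ is conjugate to $d$. It remains to show that $g_0$ is not conjugate to $d$. As in \cite{SY,O2}, the obstruction is that a coordinate has no critical point.

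\case{First case.} $m=6$, $\Psi=\Phi-U^4V\in R[U,V]$, and $\ell$ fixes $R$ and sends $(U,V)$ to $(aU,a^{-4}V)$.

Here $A_0=R'[U,V]/(\Phi-1-U^4V)$, where $R':=R^{[n-5]}$. Since $a$ is not a root of unity, the eigenspaces of $g_0^*$ for the eigenvalues $1$, $a^4$, $a^{-4}$ are $R'$, $U^4R'$, $VR'$. The product of the last two is the ideal $(\Phi-1)R'$ of the first.

For $d$, the same construction gives the ring $\C[X_1^4X_2,X_3,\ldots,X_n]$ and the ideal generated by its coordinate $X_1^4X_2$. If $g_0$ were conjugate to $d$, then $\Phi-1$ would be a coordinate of $R'$. This is impossible, because $d\Phi$ vanishes at $P_0$.

\case{Second case.} $m=7$, $\Psi=\Phi-UV\in R[U,V,e]$, and $\ell$ fixes $R[e]$ and exchanges $U$ and $V$.

The $(-1)$-eigenvectors of $g_0^*$ generate the ideal $(U-V)$ of $A_0$, while those of $d^*$ generate $(X_1)$. If $g_0$ were conjugate to $d$, then $U-V$ would be a coordinate of $A_0$. Take a point of ${\rm Spec}\,A_0$ above $P_0$ with $U=1$ and $V=-1$. It exists since $\Phi(P_0)=0$. The tangent space at this point is the kernel of
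$$d\Psi=d\Phi-V\,dU-U\,dV=dU-dV .$$
So it is a critical point of $U-V$, a contradiction. \cqfd

\head{Remark.} In both cases $g_0$ is semisimple, and its derivative at any fixed point is conjugate to $d$. Hence $g_0$ is not diagonalizable.

\subs{3. Locally finite automorphisms: proof of (C).}

The closure $\overline{\CC(g)}$ is stable under conjugation. If $g$ has a fixed point, we argue as in \cite{FM}: the closure contains the derivative of $g$ at that point, hence a diagonal matrix.

Assume now that $g$ has no fixed point. We use two facts from \cite{FK}. First, $g$ has a Jordan decomposition $g=g_s\circ g_u$, where $g_s$ is semisimple and $g_u^*=\exp D$ for a locally nilpotent derivation $D$ of $P:=\C[X_1,\ldots,X_n]$ commuting with $g_s^*$. Second, $g_s$ has a fixed point.

The orbit $\Lambda$ of such a point under the flow of $D$ is not a point, so it is a closed curve isomorphic to $\A^1$. It is fixed pointwise by $g_s$. Let $I$ be its ideal. Choose $\sigma\in P$ such that $P/I=\C[\sigma]$ and $D\sigma\equiv1\pmod I$. Then $g^*\sigma\equiv\sigma+1\pmod I$.

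It suffices to find in $\overline{\CC(g)}$ an automorphism of the form
\begin{equation}\label{aff}
(X_1+1,\,a_2X_2,\ldots,a_nX_n).
\end{equation}
Indeed, it is conjugate to $(X_1+t,a_2X_2,\ldots,a_nX_n)$ for every $t\neq0$.

\case{First case.} $n\neq3$.

Any closed curve of $\A^n$ isomorphic to $\A^1$ is then the image of a coordinate axis under an automorphism (see \cite{AM} for $n=2$ and \cite{Je} for $n\geq4$). So we may assume that $\Lambda$ is the first axis. Conjugate $g$ by $(X_1,tX_2,\ldots,tX_n)$ and let $t$ tend to $0$. The limit is the automorphism induced by $g$ on $\bigoplus_kI^k/I^{k+1}$, which is the symmetric algebra of $I/I^2$ over $\C[\sigma]$.

On this graded ring, $D$ is locally nilpotent and $D\sigma=1$. Hence $I/I^2=\C[\sigma]\otimes_{\C}W$, where $W$ is the kernel of $D$ in $I/I^2$. Taking as coordinates $\sigma$ and a basis of $W$ made of eigenvectors of $g_s^*$, we get (\ref{aff}).

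\case{Second case.} $n=3$.

Here we use lemma 3.2 instead of straightening $\Lambda$. By Miyanishi's theorem \cite{Mi}, $\ker D=\C[q_1,q_2]$ for some $q_1,q_2\in P$. By Daigle's theorem \cite{Da}, $D=\alpha\,\Jac(q_1,q_2,\,\cdot\,)$ with $\alpha\in\ker D$. Since $D$ vanishes nowhere on $\Lambda$, neither does $dq_1\wedge dq_2$.

The maximal ideal ${\mathfrak n}:=I\cap\ker D$ of $\ker D$ is stable under $g_s^*$. Choose eigenvectors $F,G\in{\mathfrak n}$ of $g_s^*$ giving a basis of ${\mathfrak n}/{\mathfrak n}^2$. They are also eigenvectors of $g^*$, and $dF\wedge dG$ vanishes nowhere on $\Lambda$. Hence $F,G$ form a basis of the $\C[\sigma]$-module $I/I^2$, and $\Jac(F,G,\sigma)$ is congruent modulo $I$ to a constant $\kappa\neq0$.

Set $B:=P[t][I/t]$. Then $I\subseteq tB$ and $B/tB=\bigoplus_kI^k/I^{k+1}=\C[\sigma,F/t,G/t]$. The derivation $D$ preserves $I$, so it extends to $B$. Lemma 3.2 (ii), with $K=\C$, $j=1$ and $\xi=\kappa^{-1}\sigma\,\Jac(\,\cdot\,,G,\sigma)$, gives
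$$B':=B[F/t^2]\simeq B[\sigma/t]=\C[t]^{[3]}.$$
The last equality holds because $I+(\sigma)$ is a maximal ideal of $P$.

The ring $B'$ is stable under $g^*$ and its inverse. We thus get a morphism $t\mapsto g_t\in\GG_3$, and $g_t\in\CC(g)$ for $t\neq0$ since $B'[t^{-1}]=P[t,t^{-1}]$. The ring $B'/tB'\simeq\C^{[3]}$ is generated by $\sigma$, $F/t^2$ and $G/t$, which are therefore coordinates. In these coordinates, $g_0$ has the form (\ref{aff}). \cqfd

\footnotesize

\begin{thebibliography}{99}

\bibitem{AM} S. S. Abhyankar, T. T. Moh, Embeddings of the line in the plane, J. Reine Angew. Math. 276 (1975), 148-166.

\bibitem{An} D. J. Anick, Limits of tame automorphisms of $k[x_1,\ldots,x_N]$, J. Algebra 82 (1983), 459-468.

\bibitem{As} T. Asanuma, Non-linearizable algebraic $k^*$-actions on affine spaces, Invent. Math. 138 (1999), 281-306.

\bibitem{Bl} J. Blanc, Conjugacy classes of special automorphisms of the affine spaces, Algebra Number Theory 10 (2016), 939-967.

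\bibitem{Da} D. Daigle, On some properties of locally nilpotent derivations, J. Pure Appl. Algebra 114 (1997), 221-230.

\bibitem{DF} N.-B. Dang, C. Favre, Spectral interpretations of dynamical degrees and applications, Ann. of Math. 194 (2021), 299-359.

\bibitem{EMV} A. van den Essen, S. Maubach, S. V\'en\'ereau, The special automorphism group of $R[t]/(t^m)[x_1,\ldots,x_n]$ and coordinates, J. Pure Appl. Algebra 210 (2007), 141-146.

\bibitem{FK} J.-P. Furter, H. Kraft, On the geometry of the automorphism groups of affine varieties, arXiv:1809.04175 (2018).

\bibitem{FM} J.-P. Furter, S. Maubach, A characterization of semisimple plane polynomial automorphisms, J. Pure Appl. Algebra 214 (2010), 574-583; arXiv:0804.2157.

\bibitem{Je} Z. Jelonek, The extension of regular and rational embeddings, Math. Ann. 277 (1987), 113-120.

\bibitem{KZ} S. Kaliman, M. Zaidenberg, Affine modifications and affine hypersurfaces with a very transitive automorphism group, Transform. Groups 4 (1999), 53-95.

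\bibitem{Mi} M. Miyanishi, Normal affine subalgebras of a polynomial ring, in Algebraic and Topological Theories (Kinosaki, 1984), Kinokuniya, Tokyo, 37-51.

\bibitem{O1} OpenAI, An explicit failure of complex affine-space cancellation, preprint, September 23, 2026, github.com/openai/math.

\bibitem{O2} OpenAI, An explicit noncoordinate polynomial with affine three-space zero fibre, preprint, September 24, 2026, github.com/openai/math.

\bibitem{RS} A. Russakovskii, B. Shiffman, Value distribution for sequences of rational mappings and complex dynamics, Indiana Univ. Math. J. 46 (1997), 897-932.

\bibitem{SY} V. Shpilrain, J.-T. Yu, Embeddings of hypersurfaces in affine spaces, J. Algebra 239 (2001), 161-173.

\bibitem{Xi} J. Xie, Algebraic dynamics and recursive inequalities, arXiv:2402.12678.

\end{thebibliography}
\end{document}
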